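\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of Stein's conjecture\\ for paths with two blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hou and Zhou (2025) proved the two-block case of a conjecture of Stein: an oriented graph of minimum semi-degree greater than $k/2$ contains every path of length $k$ with two blocks. We prove their theorem by a single application of the pigeonhole principle. The proof uses no earlier result, and it gives Jackson's theorem on long directed paths along the way.
\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and nonempty, and have neither loops nor parallel arcs. An \emph{oriented graph} is a digraph in which no two vertices are joined in both directions. We write $\delta^{+}(D)$ and $\delta^{-}(D)$ for the smallest out-degree and the smallest in-degree in a digraph $D$, and call $\delta^{0}(D)=\min\{\delta^{+}(D),\delta^{-}(D)\}$ its \emph{minimum semi-degree}. The \emph{length} of an oriented path is its number of arcs, and its \emph{blocks} are its maximal directed subpaths.

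Semi-degree conditions were first studied for spanning cycles. Ghouila-Houri~\cite{G} showed that $\delta^{0}(D)\ge n/2$ forces a Hamiltonian directed cycle in a digraph on $n$ vertices. For large oriented graphs, Keevash, K\"uhn and Osthus~\cite{KKO} lowered this bound to $(3n-4)/8$. For paths whose length does not depend on $n$, the basic result is due to Jackson.

\begin{theorem}[\cite{J}]\label{thm:J}
Each oriented graph $D$ has a directed path of length $2\delta^{0}(D)$.
\end{theorem}

Stein asked for almost the same conclusion for all orientations of a path.

\begin{conjecture}[\cite{S}]\label{conj}
If $k\ge 1$ and $D$ is an oriented graph with $\delta^{0}(D)>k/2$, then all orientations of the path of length $k$ occur in $D$.
\end{conjecture}

Theorem~\ref{thm:J} settles the case of one block. Further progress includes the following.
\begin{itemize}
\item[(1)] Gao and Lo~\cite{GL} proved the conjecture for paths whose arcs alternate in direction, after partial results such as~\cite{KS,ST}.
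\item[(2)] Penev, Taruni, Thomass\'e, Trujillo-Negrete and Tyomkyn~\cite{PTTTT} found all two-block paths of length $k$ when $\delta^{0}(D)\ge 3k/4$.
\item[(3)] Chen, Hou and Zhou~\cite{CHZ} proved the conjecture for two-block paths.
\item[(4)] Zhao, Zhou and Gao~\cite{ZZG} strengthened (3). For $k\ge3$, they need only that all vertices have at least $k$ neighbors and that $d^{+}(x)+d^{-}(y)\ge k-1$ whenever $x\ne y$ and $(x,y)$ is not an arc.
\end{itemize}

For $s,t\ge0$, let $P(s,t)$ be the union of two directed paths, of lengths $s$ and $t$, that share their last vertex and no other. Our purpose is to give a simpler proof of the main theorem of~\cite{CHZ}.

\begin{theorem}[\cite{CHZ}]\label{thm:main}
Let $s,t\ge0$ be integers and let $k=s+t$. If $D$ is an oriented graph with $\delta^{0}(D)>k/2$, then $D$ contains $P(s,t)$.
\end{theorem}

A path with two blocks is either some $P(s,t)$ or the result of reversing all arcs of one. Reversing all arcs of $D$ does not change $\delta^{0}(D)$, so Theorem~\ref{thm:main} gives the full two-block case.

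\begin{theorem}[\cite{CHZ}]\label{thm:blocks}
Conjecture~\ref{conj} holds for all paths with two blocks.
\end{theorem}

The proof in~\cite{CHZ} uses Theorem~\ref{thm:J} and a refinement of it by Zhang, and splits into four cases, each with its own degree count. The shortest earlier route that we know is contained in~\cite[Lemma~3.1(1),(2)]{ZZG}. It also starts from a theorem of Jackson. It then grows a second path into the last vertex of a longest directed path $P$, one vertex at a time. Each step uses a count with two different index shifts and an exceptional index. A separate count bounds the number of neighbors of that last vertex on $P$.

We take from~\cite{ZZG} the second path and the ways of splicing it into $P$. The use of an arc from the last vertex of $P$ back to its middle appears in both~\cite{CHZ} and~\cite{PTTTT}, and comparing two neighborhoods after a shift goes back to Dirac~\cite{Di}. What is new here is to index the spliced paths by their lengths and to allow the second path to have length zero. One shift then serves for all indices, the two counts become one, and no lower bound on the length of $P$ is needed in advance.

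Section~2 contains the proof of Theorem~\ref{thm:main}, and Section~3 records some by-products.

\section{The proof of Theorem~\ref{thm:main}}

We write $x\to y$ if $(x,y)$ is an arc, and $d^{+}(x)$ and $d^{-}(x)$ for the out-degree and in-degree of $x$. Directed paths are written as sequences of vertices, and juxtaposition denotes concatenation. Put $[m]=\{1,\dots,m\}$, with $[0]=\emptyset$. The following is immediate from the definition of $P(s,t)$.

\begin{observation}\label{obs}
If two directed paths, of lengths at least $s$ and at least $t$, share their last vertex and no other, then their union contains $P(s,t)$.
\end{observation}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Let $P=v_1\dots v_n$ be a longest directed path in $D$. Let $L$ be a longest directed path that ends at $v_n$ and has no other vertex on $P$. Let $u$ be the first vertex of $L$ and $\ell$ its length; possibly $\ell=0$ and $u=v_n$. Define
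\[
A=\{p\in[n-1]: v_n\to v_p\},\qquad
B=[\ell]\cup\{\ell+i: i\in[n-1],\ v_i\to u\}.
\]
By the choice of $P$, all out-neighbors of $v_n$ lie on $P$, so $|A|=d^{+}(v_n)$. By the choice of $L$, all in-neighbors of $u$ lie on $P$ or on $L$. At most $\ell$ of them lie on $L$, so $|B|\ge d^{-}(u)$. Hence
\begin{equation}\label{eq:count}
|A|+|B|\ge \delta^{+}(D)+\delta^{-}(D)>s+t.
\end{equation}

Each $p\in B$ is the length of a directed path $L_p$ ending at $v_n$. If $p\le\ell$, let $L_p$ consist of the last $p$ arcs of $L$. If $p=\ell+i$ with $v_i\to u$, let $L_p=v_1\dots v_iL$ (see Figure~\ref{fig}). In either case,
\begin{equation}\label{eq:avoid}
L_p \text{ contains no vertex } v_q \text{ with } p-\ell<q<n.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (v1) at (0,0) {$v_1$};
\node (vi) at (2.5,0) {$v_i$};
\node (vp) at (5,0) {$v_p$};
\node (vm) at (7.7,0) {$v_{n-1}$};
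\node (vn) at (9.5,0) {$v_n$};
\node (u) at (4.2,1.3) {$u$};
\draw[->,dashed] (v1) -- (vi);
\draw[->,dashed] (vi) -- (vp);
\draw[->,dashed] (vp) -- (vm);
\draw[->] (vm) -- (vn);
\draw[->] (vi) -- (u);
\draw[->,dashed] (u) to[bend left=18] node[above] {$L$} (vn);
\draw[->] (vn) to[bend left=30] (vp);
\end{tikzpicture}
\caption{An index $p=\ell+i$ in both $A$ and $B$, with $\ell\ge1$, would give a directed path longer than $P$. Dashed arrows are directed paths.}
\label{fig}
\end{figure}

\begin{claim}\label{cl}
$A$ and $B$ are disjoint subsets of $[n-1]$.
\end{claim}

\begin{proof}
Let $p\in B$. Since $L_p$ is no longer than $P$, we have $p\le n-1$. Suppose that also $v_n\to v_p$. If $\ell=0$, then $v_p\to u=v_n$, which is impossible in an oriented graph. If $\ell\ge1$, then by~\eqref{eq:avoid} the sequence $L_p\,v_p\dots v_{n-1}$ is a directed path. It has $(p+1)+(n-p)=n+1$ vertices, contrary to the choice of $P$.
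\end{proof}

By~\eqref{eq:count} and Claim~\ref{cl}, the set $A\cup B$ contains more than $s+t$ elements of $[n-1]$. So some $p\in A\cup B$ is neither among the $s$ smallest nor among the $t$ largest elements of $[n-1]$; that is,
\[
s<p<n-t.
\]
If $p\in A$, take the directed paths $v_1\dots v_p$ and $v_{p+1}\dots v_nv_p$. They have lengths $p-1\ge s$ and $n-p>t$, and share only their last vertex $v_p$. If $p\in B$, take $L_p$ and $v_{p+1}\dots v_n$. They have lengths $p>s$ and $n-p-1\ge t$, and by~\eqref{eq:avoid} share only their last vertex $v_n$. Either way, Observation~\ref{obs} gives a copy of $P(s,t)$.\hfill$\square$

\section{Remarks}

The sets $A$ and $B$ do not depend on $s$ and $t$. Claim~\ref{cl} and the first inequality in~\eqref{eq:count} show that in every oriented graph
\[
n-1\ge\delta^{+}(D)+\delta^{-}(D),
\]
which proves Theorem~\ref{thm:J}. The proof of Theorem~\ref{thm:main} likewise needs only $\delta^{+}(D)+\delta^{-}(D)>k$. It does not recover the full Ore-type theorem of~\cite{ZZG}, which requires a further analysis of the extremal configurations.

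The assumption that $D$ is oriented is used only when $\ell=0$, and then $A\cup B$ is the set of indices of all neighbors of $v_n$. The same proof therefore finds $P(s,t)$ in any digraph, with directed cycles of length two allowed, provided that $\delta^{+}(D)+\delta^{-}(D)>s+t$ and each vertex has more than $s+t$ distinct neighbors.

\end{document}
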